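\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fomom}{{}^{\omega}\omega}
\newcommand{\seqs}{{}^{<\omega}\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\newcommand{\Spec}{\mathrm{Spec}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[Ultrapowers and small unbounded sets]{Cofinalities of Ultrapowers of the Integers and Small Unbounded Sets}
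\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The set of cofinalities of ultrapowers of the integers can be any finite set
allowed by the known restrictions, and any of a large class of infinite sets,
in a model where every unbounded subset of $\fomom$ has an unbounded subset of
size $\bb$. Two questions of Shelah and Stepr\=ans about axioms of Nyikos are
also answered. The proofs use a forcing with finite conditions attached to a
generic graph.
\end{abstract}
\maketitle

\section{Introduction}

In \cite[Theorem 3.1]{SS} Shelah and Stepr\=ans constructed a model in which
every ultrapower of the integers has cofinality $\aleph_2$, although every
unbounded subset of $\fomom$ contains an unbounded set of size $\aleph_1$.
Their method, the oracle chain condition, is tied to these two cardinals.
It will be shown here that $\aleph_1$ and $\aleph_2$ can be replaced by any
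uncountable regular cardinals $\kappa<\lambda$ and, more generally, that the
whole set of cofinalities of ultrapowers can be prescribed
(Theorem~\ref{main}). The same construction settles two of the implications
left open in \cite{SS} (Theorems~\ref{55not5} and~\ref{65not6}).

The closest earlier results are the following. Roitman \cite{Ro} and Canjar
\cite{Ca1} showed that in the Cohen model every regular cardinal between $\bb$
and $\dd$ is the cofinality of an ultrapower. Canjar \cite{Ca2} proved in ZFC
that $\cof(\dd)$ is always one, and Blass and Mildenberger \cite{BM} found
restrictions involving $\mathfrak g$ and $\mathfrak s$. Mildenberger, Shelah
and Tsaban \cite{MST} obtained a model of
$\non(\MM)=\mathfrak g=\aleph_1$ and $2^{\aleph_0}=\aleph_2$ in which $\fomom$
is not the union of $\aleph_1$ sets that fail to be finitely dominating.
Mildenberger and Shelah \cite{MS1} then showed that all ultrapowers can have
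cofinality greater than $\bb^+$. That paper and \cite{MS2} also deal with the
cofinality of the symmetric group, which is not considered here. To the
author's knowledge, these works neither prescribe the set of all cofinalities
nor combine a gap larger than $\bb^+$ with the existence of small unbounded
subsets in \emph{every} unbounded set. The cardinal which measures the latter
property is the $\bb^*$ of Eda, Kada and Yuasa \cite{EKY}.

Some notation is needed. As usual, $f\le^*g$ and $f<^*g$ mean that the
inequality holds at all but finitely many integers, and a subset of $\fomom$ is
\emph{bounded} if it has an upper bound for $\le^*$. Ultrafilters are
nonprincipal ultrafilters on $\omega$. The ultrapower of the integers by $\UU$
is $\fomom/\UU$, its strict order is $<_\UU$, and
\[
\Spec=\{\cof(\fomom/\UU):\UU\text{ is an ultrafilter}\}.
\]
Clearly $\bb\le\theta\le\dd$ for $\theta\in\Spec$. A set $Y\subseteq\fomom$ is
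\emph{$2$-dominating} if for each $f\in\fomom$ there are $x,y\in Y$ with
$f\le^*\max(x,y)$; see \cite{Bl1} for this notion. The meagre ideal is $\MM$.
The standard relations $\add(\MM)=\min\{\bb,\cov(\MM)\}$ and $\cov(\MM)\le\dd$
can be found in \cite{Bl2}. In forcing, $q\le p$ means that $q$ is stronger.

A \emph{chain} is a set of nondecreasing functions well ordered by $<^*$, and a
\emph{maximal} chain is an unbounded one. The axioms of Nyikos \cite{Ny} which
will be needed are listed below, numbered as in \cite{SS}.
\begin{itemize}
\item {\bf Axiom 5.} Every maximal chain is cofinal in some $\fomom/\UU$.
\item {\bf Axiom 5.5.} $\bb\in\Spec$.
\item {\bf Axiom 6.} Some maximal chain is cofinal in some $\fomom/\UU$.
\item {\bf Axiom 6.5.} The cofinality of some maximal chain belongs to $\Spec$.
\end{itemize}

\section{Generic Graphs and Finite Conditions}

This section and the next are devoted to the following theorem.

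\begin{theor}\label{main}
Assume {\rm GCH}. Let $\kappa<\lambda$ be uncountable cardinals with $\kappa$
regular, and let $\Theta\subseteq[\kappa,\lambda]$ be a set of regular
cardinals such that
\begin{itemize}
\item $\cof(\lambda)\in\Theta$,
\item $|\Theta|<\min\Theta$,
\item $\rho^+\in\Theta$ whenever $\rho$ is a limit point of $\Theta$.
\end{itemize}
Then there is a cofinality preserving forcing extension in which
\begin{enumerate}
\item $\Spec=\Theta$;
\item $\bb=\non(\MM)=\kappa$ and $\cov(\MM)=\dd=2^{\aleph_0}=\lambda$;
\item every unbounded subset of $\fomom$ has an unbounded subset of size
$\kappa$, and every nonmeagre set has a nonmeagre subset of size $\kappa$;
\item whenever $\fomom$ is covered by fewer than $\min\Theta$ sets, one of them
is $2$-dominating.
\end{enumerate}
\end{theor}

The theorem of Shelah and Stepr\=ans is contained in the case
$\kappa=\aleph_1$, $\lambda=\aleph_2$, $\Theta=\{\aleph_2\}$. For finite
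$\Theta$ the last two hypotheses are automatic, while
$\Theta\subseteq[\kappa,\lambda]$ is necessary, and so is
$\cof(\lambda)\in\Theta$ by Canjar's theorem. Hence the theorem describes all
possible triples $(\bb,\dd,\Spec)$ with $\bb<\dd$ and $\Spec$ finite. Among the
infinite sets it yields are $\{\aleph_n:n\in X\}\cup\{\aleph_{\omega+1}\}$ for
every infinite set $X$ of positive integers.

The plan is as follows. Given functions $f_\xi$ for $\xi<\nu$, a real $x_b$ is
added for each $b:\nu\to\kappa^+$, subject to the requirement that
$\max(x_b,x_{b'})$ dominate $f_\xi$ when $b$ and $b'$ first differ at $\xi$.
If the $f_\xi$ were cofinal in an ultrapower, a pigeonhole argument would
produce such a pair with both members below $f_\xi$ in the ultrapower, which is
absurd. On the other hand, a requirement on a pair can be met by either member
alone, and this provides many complete suborders. Finally, only a generic set
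of the requirements is imposed. This is what produces small unbounded subsets.
The use of finite conditions to dominate functions on only part of $\omega$
goes back to \cite{SS} and \cite{MST}.

Fix $\kappa$, $\lambda$ and $\Theta$ as in the theorem, in a ground model $V$
of GCH. Fix also a ccc partial order $\SSS$ of size at most $\lambda$ with a
greatest element $1$. For Theorem~\ref{main} it will be trivial, and it is
included for use in Theorem~\ref{65not6}. A set will be called \emph{small} if
it has size less than $\kappa$.

Let $\mu=\cof(\lambda)$ and let $\langle\lambda_\alpha:\alpha<\mu\rangle$ be an
increasing sequence of ordinals cofinal in $\lambda$ with $\lambda_0\ge\kappa$.
Let $L=\prod\Theta$, computed in $V$ and ordered pointwise, and write
$d'\prec d$ if $d'(\theta)<d(\theta)$ for all $\theta\in\Theta$. The set
$\Theta$ has a largest element, so $|L|=\max\Theta\le\lambda$. For $d\in L$ put
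$\nu_d=\lambda_{d(\mu)}$ and let $B_d$ be the set of all functions
$b:\nu_d\to\kappa^+$ in $V$.

\begin{defin}
The \emph{vertices at position $d$} are the pairs $(d,b)$ with $b\in B_d$ and
the pairs $(d,a)$ with $a$ a small subset of $\nu_d$. The \emph{requirements at
position $d$} are the pairs $(e,\xi)$ of the following two kinds:
\begin{itemize}
\item $e=\{(d,b),(d,b')\}$, where $b\ne b'$ are in $B_d$, and $\xi$ is least
such that $b(\xi)\ne b'(\xi)$;
\item $e=\{(d,a)\}$, where $a\subseteq\nu_d$ is small, and $\xi\in a$.
\end{itemize}
The \emph{level} of a vertex or requirement at position $d$ is $d(\mu)$. The
set of all vertices is $I$, and $I_\alpha$ is the set of those of level less
than $\alpha$.
\end{defin}

There are $|\nu_d|^+$ vertices at position $d$, so $|I|=\lambda$. The set of
requirements with a given first coordinate $e$ is small.

\begin{defin}
A \emph{precondition} is a triple $p=(s^p,\sigma^p,C^p)$ such that
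\begin{itemize}
\item $s^p\in\SSS$;
\item $\sigma^p$ is a function from a finite set $\dom(p)\subseteq I$ to
$\seqs$, and the \emph{stems} $\sigma^p(v)$ and $\sigma^p(v')$ have the same
length whenever $v$ and $v'$ have the same level;
\item $C^p$ is a finite set of requirements $(e,\xi)$ with $e\subseteq\dom(p)$.
\end{itemize}
Let $\one=(1,\emptyset,\emptyset)$ and, for $A\subseteq I$, let
\[
p\rest A=(s^p,\ \sigma^p\rest A,\ \{(e,\xi)\in C^p:e\subseteq A\}).
\]
A \emph{code} is a countable set $\tau$ of triples $(p,k,m)$ with $p$ a
precondition and $k,m\in\omega$. Its support $\supp(\tau)$ is the union of the
domains of the preconditions occurring in it. If $G$ is a set of preconditions,
$\tau[G]\in\fomom$ sends $k$ to the least $m$ such that $(p,k,m)\in\tau$ for
some $p\in G$, and to $0$ if there is none.
\end{defin}

There are $\lambda^{\aleph_0}=\lambda$ codes. List them without repetition as
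$\langle\tau_\xi:\xi<\lambda\rangle$. For any forcing consisting of
preconditions, $\dot f_\xi$ denotes the name for $\tau_\xi[\dot G]$. Put
\[
\Lambda_d=\{\xi<\nu_d:\text{every vertex in }\supp(\tau_\xi)
\text{ has position}\prec d\}.
\]
These sets increase with $d$, and every subset of $\lambda$ in $V$ of size less
than $\min\Theta$ is contained in one of them. Let $\Pi$ be the set of
requirements $(e,\xi)$ such that $\xi\in\Lambda_d$, where $d$ is the position
of $(e,\xi)$, and let $\Pi_A=\{(e,\xi)\in\Pi:e\subseteq A\}$. If
$(e,\xi)\in\Pi$ has level $\alpha$, then $\supp(\tau_\xi)\subseteq I_\alpha$.

Let $\RR$ be the set of small partial functions from $\Pi$ to $2$, ordered by
reverse inclusion. It is ${<}\kappa$-closed and has the $\kappa^+$-chain
condition. Let $H$ be $\RR$-generic over $V$ and let $E$ be the set of
$\pi\in\Pi$ to which $\bigcup H$ gives the value $1$.

\begin{defin}\label{order}
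In $V[H]$, let $\PP$ be the set of preconditions $p$ with $C^p\subseteq E$. Put
$\PP_A=\{p\in\PP:\dom(p)\subseteq A\}$ and write $\PP_\alpha$ for
$\PP_{I_\alpha}$. By recursion on levels, define $q\le p$ to mean that
\begin{itemize}
\item $s^q\le s^p$, $C^p\subseteq C^q$, $\dom(p)\subseteq\dom(q)$ and
$\sigma^p(v)\subseteq\sigma^q(v)$ for $v\in\dom(p)$;
\item if $(e,\xi)\in C^p$ has level $\alpha$ and
$k\in\dom(\sigma^q(v))\setminus\dom(\sigma^p(v))$ for $v\in e$, then
\[
q\rest I_\alpha\Vdash_{\PP_\alpha}\dot f_\xi(k)\le\max_{v\in e}\sigma^q(v)(k).
\]
\end{itemize}
\end{defin}

It is immediate that $q\le p$ implies $q\rest I_\alpha\le p\rest I_\alpha$, and
transitivity follows by induction. The second clause is vacuous if no stem is
lengthened. Thus $p\le p\rest A$, and a condition is extended by strengthening
$s^p$, by adding a vertex with a stem of the appropriate length, or by adding a
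member of $E$ whose vertices are already present.

The next three lemmas take place in $V[H]$. The first resembles the proof in
\cite{SS} that the forcing which adds a scale is locally Cohen.

\begin{lemma}\label{compat}
Suppose that $\alpha\le\mu$, $A\subseteq I$, $p,q\in\PP_\alpha$,
$\dom(q)\subseteq A$ and $q\le p\rest A$. Then $p$ and $q$ have a common
extension $w\in\PP_\alpha$. Moreover, if $v^*\in\dom(p)\setminus A$ and
$t\in{}^{<\omega}2$ extends $\sigma^p(v^*)\bmod 2$, it can be arranged that
$\sigma^w(v^*)\bmod 2$ extends $t$.
\end{lemma}

\begin{proof}
Proceed by induction on $\alpha$. If $\alpha=0$ take $w=q$. Limit stages are
trivial because conditions are finite. Let $p,q\in\PP_{\alpha+1}$ and use the
induction hypothesis to find $w'\in\PP_\alpha$ extending $p\rest I_\alpha$ and
$q\rest I_\alpha$, and taking care of $v^*$ if $v^*\in I_\alpha$. Choose $n$
greater than the lengths of $t$ and of all stems of $p$ and $q$. It may be
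assumed that $w'$ decides $\dot f_\xi\rest n$ for each
$(e,\xi)\in C^p\cup C^q$ of level $\alpha$. Let $N$ exceed all the values so
decided.

For $v\in\dom(q)$ of level $\alpha$, extend $\sigma^q(v)$ to length $n$. For
$v\in\dom(p)\setminus A$ of level $\alpha$, extend $\sigma^p(v)$ to length $n$.
In both cases use only values at least $N$, and at $v^*$ use the parities
prescribed by $t$. Let $w$ be obtained by adding to $w'$ these stems and the
requirements of level $\alpha$ in $C^p\cup C^q$.

Then $w\le q$ by the choice of $N$. To see that $w\le p$, let $(e,\xi)\in C^p$
have level $\alpha$ and let $k<n$ lie beyond the stems of $p$ at that level. If
$e\not\subseteq A$, some vertex of $e$ has received a value at least $N$ at
$k$. The same is true if $e\subseteq A$ and $k$ lies beyond the stems of $q$ at
level $\alpha$. In the remaining case $q\rest I_\alpha$ forces the required
inequality, since $(e,\xi)$ is a requirement of $p\rest A$ and
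$q\le p\rest A$.
\end{proof}

\begin{lemma}\label{ccc}
If $p,q\in\PP$, $s^p$ and $s^q$ are compatible, and $\sigma^p$ and $\sigma^q$
agree on their common domain, then $p$ and $q$ are compatible. Hence $\PP$ is
ccc.
\end{lemma}

\begin{proof}
Let $A=\dom(q)$ and $s\le s^p,s^q$. Then $(s,\sigma^q,C^q\cup C^{p\rest A})$
extends both $q$ and $p\rest A$, so Lemma~\ref{compat} applies. Since $\RR$ is
countably closed, $\SSS$ is still ccc in $V[H]$, and the last assertion follows
from the $\Delta$-system lemma.
\end{proof}

\begin{defin}
A set $A\subseteq I$ is \emph{$E$-closed} if $\supp(\tau_\xi)\subseteq A$ for
all $(e,\xi)\in E\cap\Pi_A$. It is \emph{closed} if it belongs to $V$ and the
same holds for all $(e,\xi)\in\Pi_A$.
\end{defin}

Closed sets are $E$-closed. The sets $\emptyset$ and $I_\alpha$ are closed, and
so is the intersection of two closed sets. Closing off in $\omega$ steps shows
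that each $A\subseteq I$ in $V$ lies in a closed set of size at most
$|A|+\kappa$, which can be taken to be small if $A$ is small.

\begin{lemma}\label{complete}
If $A$ is $E$-closed then $\PP_A$ is a complete suborder of $\PP$. If $A$ is
closed and $r\in H$ has domain $\Pi_A$, then the partial order $\PP_A$ belongs
to $V$ and depends only on $r$, not on $H$.
\end{lemma}

\begin{proof}
It will be shown by induction on $\alpha\le\mu$ that $q\le p$ implies
$q\rest A\le p\rest A$ for $p,q\in\PP_\alpha$. Only successor stages need
attention, so suppose this is known for $\alpha$. If two members of
$\PP_A\cap\PP_\alpha$ have a common extension $w\in\PP_\alpha$, then $w\rest A$
is also one. By Lemma~\ref{compat}, for $p\in\PP_\alpha$ every extension of
$p\rest A$ in $\PP_A\cap\PP_\alpha$ is compatible with $p$. Therefore
$\PP_A\cap\PP_\alpha$ is a complete suborder of $\PP_\alpha$. Moreover, if
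$\supp(\tau_\xi)\subseteq A\cap I_\alpha$ and $\varphi$ is a statement
$\dot f_\xi(k)\le m$, then
\[
p\Vdash_{\PP_\alpha}\varphi
\iff p\rest A\Vdash_{\PP_A\cap\PP_\alpha}\varphi
\iff p\rest A\Vdash_{\PP_\alpha}\varphi .
\]
Since $A$ is $E$-closed, this applies to all requirements of level $\alpha$
with vertices in $A$, and the inductive statement for $\alpha+1$ follows.
Completeness of $\PP_A$ in $\PP$ is the case $\alpha=\mu$ of the argument just
given.

The equivalence also shows that the order of $\PP_A$ is obtained by the
recursion of Definition~\ref{order} with $\PP_A\cap\PP_\alpha$ in place of
$\PP_\alpha$. This recursion is absolute, and it uses $E$ only through
$E\cap\Pi_A$.
\end{proof}

Let $G$ be $\PP$-generic over $V[H]$. Put $G_A=G\cap\PP_A$,
$f_\xi=\tau_\xi[G]$ and
$x_v=\bigcup\{\sigma^p(v):p\in G,\ v\in\dom(p)\}$. The iteration
$\RR*\dot\PP$ preserves cofinalities, and its conditions may be taken to be
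pairs $(r,p)$ with $p$ a precondition and $r(\pi)=1$ for $\pi\in C^p$. The
closure and chain conditions have two standard consequences.
\begin{itemize}
\item[(A)] If $\theta\ge\kappa$ is regular, every subset of $V$ in $V[H][G]$ of
size less than $\theta$ is covered by a set in $V$ of size less than $\theta$.
\item[(B)] If $A$ is $E$-closed, each $\PP_A$-name in $V[H]$ for a member of
$\fomom$ is forced to equal some $\dot f_\xi$ with $\supp(\tau_\xi)\subseteq A$.
\end{itemize}
For (B), note that countably many countable antichains decide the name, and
that $\RR$ adds no countable subsets of $V$.

\begin{lemma}\label{reals}
Each $x_v$ belongs to $\fomom$, and $f_\xi\le^*\max_{v\in e}x_v$ for all
$(e,\xi)\in E$. If $A$ is closed and $v\notin A$, then $x_v\bmod 2$ is a Cohen
real over $V[H][G_A]$.
\end{lemma}

\begin{proof}
Lemma~\ref{compat} with $A=\emptyset$ shows that stems can be lengthened at
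will. Each member of $E$ belongs to $C^p$ for some $p\in G$, so the first
sentence follows from Definition~\ref{order}. For the second, let
$v\in\dom(p)$ and let $\dot O$ be a $\PP_A$-name for a dense open subset of
${}^\omega2$. Choose $q\le p\rest A$ in $\PP_A$ and
$t\supseteq\sigma^p(v)\bmod2$ such that $q$ forces the basic open set given by
$t$ to lie in $\dot O$, and apply Lemma~\ref{compat}.
\end{proof}

\section{Ultrapowers and Small Unbounded Sets}

The model $V[H][G]$ will now be analysed. Until the proof of
Theorem~\ref{main} itself, $\SSS$ is arbitrary. For $d\in L$ let
$F_d=\{f_\xi:\xi\in\Lambda_d\}$. These families increase with $d$, and their
union is $\fomom$ by (B).

\begin{lemma}\label{pair}
In $V[H][G]$, if $d\in L$ and $\fomom=\bigcup_{\xi\in\Lambda_d}Y_\xi$, then
there are $\xi\in\Lambda_d$ and $x,y\in Y_\xi$ such that $f_\xi\le^*\max(x,y)$.
\end{lemma}

\begin{proof}
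Work in $V$ and let $(r,p)$ force that the sets $\dot Y_\xi$ cover $\fomom$. It
suffices to find an extension of $(r,p)$ forcing the conclusion. For each
$b\in B_d$ choose $(r_b,p_b)\le(r,p)$ and $\xi_b\in\Lambda_d$ such that
$(r_b,p_b)$ forces $\dot x_{(d,b)}\in\dot Y_{\xi_b}$.

There are $\xi<\nu_d$ and $u:\xi\to\kappa^+$ for which the set
\[
Z(u)=\{b(\xi):b\in B_d,\ u\subseteq b,\ \xi_b=\xi\}
\]
has size $\kappa^+$. Otherwise $b\in B_d$ could be defined recursively so that
$b(\xi)\notin Z(b\rest\xi)$ for all $\xi$, and this fails at $\xi=\xi_b$. So
there are $\xi\in\Lambda_d$ and a set $Z\subseteq B_d$ of size $\kappa^+$ such
that $\xi_b=\xi$ for $b\in Z$ and any two members of $Z$ first differ at $\xi$.

Let $S_b$ be the small set consisting of $(d,b)$, the members of $\dom(p_b)$
and the vertices occurring in $\dom(r_b)$. Since $\kappa^{<\kappa}=\kappa$, it
may be assumed that the $S_b$ for $b\in Z$ form a $\Delta$-system with root
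$S$, that $(d,b)\notin S$, and that $r_b\rest\Pi_S$ and $\sigma^{p_b}\rest S$
do not depend on $b$. Choose distinct $b,b'\in Z$ such that $s^{p_b}$ and
$s^{p_{b'}}$ are compatible. The requirement $\pi=(\{(d,b),(d,b')\},\xi)$
belongs to $\Pi$ but to neither $\dom(r_b)$ nor $\dom(r_{b'})$. Hence
$r_b\cup r_{b'}\cup\{(\pi,1)\}$ is a condition, and by Lemma~\ref{ccc} it
forces that $p_b$ and $p_{b'}$ are compatible. By Lemma~\ref{reals}, a common
extension forces that $x_{(d,b)}$ and $x_{(d,b')}$ are as required.
\end{proof}

\begin{corol}\label{bounded}
In $V[H][G]$, each $F_d$ is bounded in every ultrapower of the integers.
\end{corol}

\begin{proof}
If $F_d$ is unbounded modulo $\UU$, the sets $Y_\xi=\{x:x<_\UU f_\xi\}$ for
$\xi\in\Lambda_d$ cover $\fomom$. But $Y_\xi$ is closed under $\max$ and no
member of it dominates $f_\xi$.
\end{proof}

\begin{lemma}\label{invariants}
In $V[H][G]$, $\bb\ge\kappa$ and $\cov(\MM)=\dd=2^{\aleph_0}=\lambda$.
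\end{lemma}

\begin{proof}
By (A) and (B), a small family of functions is contained in
$\{f_\xi:\xi\in a\}$ for some small $a\in V$. At least $\kappa$ many $d$
satisfy $a\subseteq\Lambda_d$. By the genericity of $H$, for one of them all
the requirements $(\{(d,a)\},\xi)$ with $\xi\in a$ belong to $E$. Then
$x_{(d,a)}$ dominates the family.

Similarly, fewer than $\lambda$ reals all belong to $V[H][G_A]$ for some closed
$A$ of size less than $\lambda$, and by Lemma~\ref{reals} there is a Cohen real
over this model. So $\cov(\MM)\ge\lambda$. Finally, $2^{\aleph_0}\le\lambda$
by~(B).
\end{proof}

The first half of the next proof is the argument of Roitman \cite{Ro} and
Canjar \cite{Ca1}.

\begin{lemma}\label{spec}
In $V[H][G]$, $\Spec=\Theta$.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta$. For $\alpha<\theta$ let $J_\alpha$ be the set of
vertices whose position $d$ satisfies $d(\theta)<\alpha$. It is closed. The
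models $N_\alpha=V[H][G_{J_\alpha}]$ increase with $\alpha$, and every real
belongs to one of them because supports are countable. By Lemma~\ref{reals}
there is $c_\alpha\in N_{\alpha+1}\cap\fomom$ which is Cohen over $N_\alpha$.
Any finitely many of the sets
\[
\{k:f(k)<c_\alpha(k)\}\qquad(\alpha<\theta,\ f\in N_\alpha\cap\fomom)
\]
have infinite intersection. This follows by induction on the largest index
$\alpha$ involved, since the intersection of the sets with smaller index is an
infinite set in $N_\alpha$. Modulo any ultrafilter containing all these sets,
$\langle c_\alpha:\alpha<\theta\rangle$ is increasing and cofinal. Thus
$\theta\in\Spec$.

Conversely, suppose that $\theta=\cof(\fomom/\UU)\notin\Theta$. Then $\theta$
is regular and $\theta\ge\bb\ge\kappa$. If $\Theta\cap\theta$ is nonempty, it
has a largest element. Indeed, otherwise its supremum $\rho$ is singular, so
$\rho^+\le\theta$; since $\rho^+\in\Theta$ this gives
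$\rho^+\in\Theta\cap\theta$, which is impossible. By GCH in $V$, the members of
$L$ therefore have fewer than $\theta$ restrictions to $\Theta\cap\theta$.

Let $\langle g_i:i<\theta\rangle$ be increasing and cofinal modulo $\UU$, and
choose $d_i\in L$ with $g_i\in F_{d_i}$. For $\theta$ many $i$ the restriction
of $d_i$ to $\Theta\cap\theta$ is the same. By (A), the $d_i$ lie in a set in
$V$ of size at most $\theta$, so their restrictions to $\Theta\setminus\theta$
have a common upper bound in $V$. Hence a single $d\in L$ is above $\theta$
many $d_i$. Then $F_d$ is cofinal modulo $\UU$, contrary to
Corollary~\ref{bounded}.
\end{proof}

It remains to find small unbounded subsets. As in the familiar argument for the
Cohen model, they will be traces on an elementary submodel. Call $M\in V$
\emph{suitable} if it is an elementary submodel of $H(\chi)$, for a large
regular $\chi$, has size $\kappa$, is closed under sequences of length less
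than $\kappa$, and contains the parameters of the construction. Any given name
belongs to a suitable model because $\kappa^{<\kappa}=\kappa$. Small members of
$M$ are subsets of $M$, and it follows that $I\cap M$ is closed.

For $T\subseteq\seqs$ let $[T]=\{x\in\fomom:(\forall k)\ x\rest k\in T\}$. If
$W\in V$ is a set of pairs $(q,t)$, with $q$ a precondition and $t\in\seqs$,
let
\[
T_W=\{t\in\seqs:\text{there is no }q\in G\text{ with }(q,t)\in W\}.
\]

\begin{lemma}\label{reflect}
Let $M$ be suitable, let $r\in\RR$, and let $\dot T_n$ for $n\in\omega$ be
$\RR*\dot\PP$-names for subsets of $\seqs$. Then there are $r_0\le r$, a small
closed $D\in M$ and a family $\WW\in V$ such that
\begin{itemize}
\item[(i)] each $W\in\WW$ consists of pairs $(q,t)$ with $\dom(q)\subseteq D$,
so that $T_W\in V[H][G_D]$;
\item[(ii)] if $\SSS$ is trivial, then $\WW$ is small and belongs to $M$;
\item[(iii)] for every name $\dot x\in M$ for a member of $\fomom$ there is
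$r_1\le r_0$ such that $(r_1,\one)$ forces the following: whenever
$\dot x\in[\dot T_n]$, there is $W\in\WW$ with $\dot x\in[T_W]$ and
$T_W\subseteq\dot T_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a bijection $j:\omega\times\seqs\to\omega$. By (B), after extending $r$ it
may be assumed that, for some $\xi$ and all $n$, the name $\dot T_n$ is the
name for $\{t:\dot f_\xi(j(n,t))=0\}$. Let $A$ be a small closed set containing
$\supp(\tau_\xi)$ and all vertices occurring in $\dom(r)$. Let $r_0\le r$ have
domain $\Pi_A$, and put $D=A\cap M$. By Lemma~\ref{complete}, $r_0$ determines
$\PP_A$ as a partial order in $V$. For $n\in\omega$ and $p\in\PP_A$ let
\[
W(n,p)=\{(p'\rest D,t):p'\in\PP_A,\ p'\le p,\
p'\Vdash_{\PP_A}t\notin\dot T_n\},
\]
and let $\WW$ be the family of all these sets. Clause (i) is clear. If $\SSS$
is trivial, then $\PP_A$ is small and each $W(n,p)$ is a small subset of $M$,
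which gives (ii).

Let $\dot x\in M$. Since $r_0\rest\Pi_D\in M$, (B) and elementarity yield
$r'\le r_0\rest\Pi_D$ and $\eta$, both in $M$, such that $(r',\one)$ forces
$\dot x=\dot f_\eta$. Choose a small closed $B\in M$ containing $D$,
$\supp(\tau_\eta)$ and all vertices occurring in $\dom(r')$. Then $A\cap B=D$,
so $r_0\cup r'$ is a function, with domain contained in $\Pi_A\cup\Pi_B$.
Extend it to $r_1$ by giving the value $0$ to every member of
$\Pi_{A\cup B}\setminus(\Pi_A\cup\Pi_B)$.

Suppose that $r_1\in H$. Then $E\cap\Pi_{A\cup B}\subseteq\Pi_A\cup\Pi_B$. It
follows that $A\cup B$ is $E$-closed. It also follows that each requirement of
a condition $w\in\PP_{A\cup B}$ is a requirement of $w\rest A$ or of
$w\rest B$, and so, by Definition~\ref{order},
\begin{equation}\label{free}
\text{every common extension of $w\rest A$ and $w\rest B$ in $\PP$ extends $w$.}
\end{equation}

Now suppose that $f_\eta\in[T_n]$ in $V[H][G]$. By Lemma~\ref{complete} this is
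forced by some $w\in G_{A\cup B}$. Let $p=w\rest A$ and $W=W(n,p)$. If
$t\notin T_n$, then some $p'\le p$ in $G_A$ forces this, and $p'\rest D\in G$.
Hence $T_W\subseteq T_n$.

Finally, suppose that some initial segment $t$ of $f_\eta$ is not in $T_W$.
Then there is $p'\le p$ in $\PP_A$ which forces $t\notin\dot T_n$ and satisfies
$p'\rest D\in G$. Choose $q\in G_B$ which extends $w\rest B$ and $p'\rest D$
and forces $t\subseteq\dot f_\eta$. Since $p'\rest B=p'\rest D$,
Lemma~\ref{compat} gives a common extension of $p'$ and $q$. It forces
$\dot f_\eta\notin[\dot T_n]$, yet it extends $w$ by \eqref{free}. This
contradiction shows that $f_\eta\in[T_W]$.
\end{proof}

If $\dot X\in M$ is a name for a subset $X$ of $\fomom$, let $X_M$ be the set
of those members of $X$ which have an $\RR*\dot\PP$-name in $M$. It has size at
most $\kappa$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\SSS$ be trivial. Clause (1) is Lemma~\ref{spec}.

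For (3), let $\II$ be either the ideal of bounded sets or the meagre ideal on
$\fomom$. Each member of $\II$ is covered by countably many sets
$[T]\in\II$, and $\II$ is closed under small unions by Lemma~\ref{invariants}.
Let $\dot X$ be a name for a set not in $\II$; it may be assumed that this is
forced by every condition. Take a suitable $M$ containing $\dot X$. It suffices
to show that $X_M\notin\II$.

Otherwise, some $(r,p)$ forces that $X_M\subseteq\bigcup_n[\dot T_n]$ and that
each $[\dot T_n]$ is in $\II$. Let $r_0$ and $\WW$ be given by
Lemma~\ref{reflect}. Since $\WW$ is small, the set
\[
K=\bigcup\{[T_W]:W\in\WW\text{ and }[T_W]\in\II\}
\]
is forced to be in $\II$. So there is a name $\dot x$ for a member of
$X\setminus K$, and since $\WW\in M$ it can be found in $M$. Take $r_1$ as in
(iii). In an extension containing $(r_1,p)$ in its generic filter, $x\in X_M$,
so $x\in[T_n]$ for some $n$. Hence $x\in[T_W]\subseteq[T_n]$ for some
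$W\in\WW$, and therefore $x\in K$. This is a contradiction.

Clause (2) follows from Lemma~\ref{invariants} and from (3) applied to
$\fomom$.

For (4), suppose that $\fomom$ is covered by fewer than $\min\Theta$ sets, none
of them $2$-dominating. Choose for each of these sets a function witnessing
this. Any larger function is also a witness, so the witnesses may be taken to
be distinct. By (A) and (B) they are of the form $f_\xi$ with all the indices
$\xi$ in a single $\Lambda_d$. Let $Y_\xi$ be the set whose witness has index
$\xi$, and let $Y_\xi=\emptyset$ for the other $\xi\in\Lambda_d$. This
contradicts Lemma~\ref{pair}.
\end{proof}

The model also satisfies $\mathfrak g\le\kappa$. By \cite[\S5]{MST}, this holds
whenever there is a family of $2^{\aleph_0}$ infinite subsets of $\omega$ such
that $2^{\aleph_0}$ of them lie outside any given meagre set and no infinite
set is almost contained in $\kappa$ of them. The sets
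$\{k:x_v(k)\text{ is odd}\}$ form such a family, since by Lemma~\ref{reals} all
but fewer than $\kappa$ of them are Cohen over any given real. Taking
$\kappa=\aleph_1$ and $\Theta=\{\lambda\}$ therefore extends the main theorem
of \cite{MST} from $\aleph_2$ to every regular $\lambda>\aleph_1$.

\section{Maximal Chains}

When $\Theta=\{\lambda\}$, every maximal chain in the model of
Theorem~\ref{main} has cofinality $\kappa$, so Axiom~6.5 fails there. Other
choices of the parameters will now be used to answer the questions in the last
three rows of Table~1 of \cite{SS}: whether Axiom~5.5 implies Axiom~5, and
whether Axiom~6.5 implies Axiom~6. Throughout this section $\kappa=\aleph_1$,
$\lambda$ is regular and $(|\SSS|+\aleph_1)^{\aleph_0}<\lambda$.

\begin{lemma}\label{old}
If $D$ is countable and closed, then $\fomom\cap V[H][G_D]$ is bounded in every
ultrapower of $V[H][G]$.
\end{lemma}

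\begin{proof}
Fewer than $\lambda$ codes have support contained in $D$, so their indices are
bounded in $\lambda$ and belong to a single $\Lambda_d$. Apply (B) and
Corollary~\ref{bounded}.
\end{proof}

The next lemma is the usual argument that countable forcing preserves
unbounded sets.

\begin{lemma}\label{preserve}
Every unbounded set of $V[H][G_\emptyset]$ remains unbounded in $V[H][G]$.
\end{lemma}

\begin{proof}
Given $f_\xi$, let $A$ be a countable closed set containing $\supp(\tau_\xi)$.
There are only countably many pairs $u=(\sigma,C)$ with
$(1,\sigma,C)\in\PP_A$. In $V[H][G_\emptyset]$, let $g_u(k)$ be the least $m$
such that some $q\le(1,\sigma,C)$ in $\PP_A$ with
$q\rest\emptyset\in G_\emptyset$ forces $\dot f_\xi(k)=m$, and let $g_u(k)=0$
if there is none. It suffices to show that each $z\in V[H][G_\emptyset]$ with
$z\le^*f_\xi$ is dominated by some $g_u$.

Let $\dot z$ be a $\PP_\emptyset$-name for $z$, let $p\in G_A$ force that
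$\dot z(k)\le\dot f_\xi(k)$ for all $k\ge n$, and put $u=(\sigma^p,C^p)$. Fix
$k\ge n$. Some member of $G_A$ below $p$ decides $\dot f_\xi(k)$, so the value
$g_u(k)$ is witnessed by some $q$. Choose $s\le s^p,s^q$ such that
$(s,\emptyset,\emptyset)$ is in $G_\emptyset$ and decides $\dot z(k)$. Then
$(s,\sigma^q,C^q)$ extends both $p$ and $q$, whence $z(k)\le g_u(k)$.
\end{proof}

\begin{theor}\label{55not5}
It is consistent with $2^{\aleph_0}=\aleph_2$ that Axiom~5.5 holds and Axiom~5
fails.
\end{theor}

\begin{proof}
Let $\SSS$ be trivial, $\lambda=\aleph_2$ and $\Theta=\{\aleph_1,\aleph_2\}$.
By Theorem~\ref{main}, $\bb=\aleph_1\in\Spec$. Let $\CC\in V$ be a chain which
is dominating in $V$. It is unbounded in $V[H]$, and so in $V[H][G]$ by
Lemma~\ref{preserve}. By Lemma~\ref{old} it is bounded in every ultrapower.
\end{proof}

\begin{theor}\label{65not6}
It is consistent with $2^{\aleph_0}=\aleph_3$ that Axiom~6.5 holds and Axiom~6
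fails.
\end{theor}

\begin{proof}
Let $\lambda=\aleph_3$ and $\Theta=\{\aleph_2,\aleph_3\}$, and let $\SSS$ be a
ccc partial order of size $\aleph_2$ forcing $\bb=2^{\aleph_0}=\aleph_2$. By
(B), $V[H][G_\emptyset]$ has the same reals as $V[G_\emptyset]$, so it contains
a dominating chain of length $\omega_2$. This chain is maximal in $V[H][G]$ by
Lemma~\ref{preserve}, and $\Spec=\Theta$ by Lemma~\ref{spec}. Thus Axiom~6.5
holds. The continuum is $\aleph_3$ by Lemma~\ref{invariants}.

Call $X\subseteq\fomom$ \emph{large} if for every countable closed $D$ some
member of $X$ is dominated by no function in $V[H][G_D]$. It will be shown that
every large set has an unbounded subset of size $\aleph_1$. Since $\fomom$ is
large, it is enough to consider a name $\dot X$ which every condition forces to
be large. Take a suitable $M$ containing $\dot X$ and suppose that $(r,p)$
forces $X_M$ to be bounded. Then there are names $\dot T_n$ such that $(r,p)$
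forces that $X_M\subseteq\bigcup_n[\dot T_n]$ and that each $\dot T_n$ has only
finitely many members of each length. Apply Lemma~\ref{reflect}. Since
$D\in M$, there is a name $\dot x\in M$ for a member of $X$ dominated by no
function in $V[H][G_D]$. With $r_1$ as in (iii), the condition $(r_1,p)$ forces
that $\dot x\in[T_W]$ for some $T_W\in V[H][G_D]$ having only finitely many
members of each length. But then $[T_W]$ is bounded by a function in
$V[H][G_D]$, a contradiction.

Now suppose that a chain $\CC$ is cofinal in $\fomom/\UU$. By Lemma~\ref{old}
it is large, so it has an unbounded subset of size $\aleph_1$. Such a subset is
cofinal in $\CC$, and hence in $\fomom/\UU$. This is impossible because
$\aleph_1\notin\Spec$.
\end{proof}

In both theorems the value of the continuum is the least possible. Axiom~5
follows from $\bb=\dd$ by \cite[\S2]{SS}. If $\dd\le\aleph_2$, the cofinality
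in Axiom~6.5 is either $\bb$ or $\dd$. In the first case Axiom~6 follows from
Axiom~5.5, and in the second it follows from \cite[Lemma 2.3]{SS}.

\section{Open Questions}

Table~\ref{tab} lists the implications marked as unknown in \cite{SS}, where
Axioms~1 to~4 are stated. The axioms $5({<^*},\fomom)$ and
$5({\le^*},\fomom)$ are the versions of Axiom~5 for sets of arbitrary functions
well ordered by $<^*$ and by $\le^*$ respectively.

\begin{table}[ht]
\caption{The questions of \cite{SS}}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Hypothesis & Conclusion & Status\\ \hline
5.5 & 5 & $\not\Rightarrow$ (Theorem~\ref{55not5})\\ \hline
6.5 & 6 & $\not\Rightarrow$ (Theorem~\ref{65not6})\\ \hline
$5({<^*},\fomom)$ & $5({\le^*},\fomom)$ & $\Rightarrow$ (see below)\\ \hline
1 & $5({<^*},\fomom)$, $5({\le^*},\fomom)$ & not settled here\\ \hline
$5({<^*},\fomom)$, $5({\le^*},\fomom)$ & 2, 3, 4 & not settled here\\ \hline
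\end{tabular}
\end{table}

The third row needs only a variant of the summation trick of Nyikos
\cite[Lemma 2.1]{SS}. Put $f'(n)=f(n)+\sum_{i\le n}\min\{f(i),n\}$. If
$f\le^*g$ and $f\ne^*g$, then $g'(n)-f'(n)$ tends to infinity. Since
$f(n)\le f'(n)\le f(n)+n(n+1)$, the map $f\mapsto f'$ turns an unbounded set
well ordered by $\le^*$ into one well ordered by $<^*$, and the two sets are
cofinal in the same ultrapowers.

Two further questions are suggested by Theorem~\ref{main}.
\begin{enumerate}
\item Which infinite sets of regular cardinals can equal $\Spec$? In
particular, can the hypothesis $|\Theta|<\min\Theta$ be weakened?
\item For arbitrary regular uncountable $\kappa<\lambda$, can the conclusions
of Theorem~\ref{main} with $\Theta=\{\lambda\}$ hold while the symmetric group
on $\omega$ has cofinality $\lambda$?
\end{enumerate}

\end{document}
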